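\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{~~\rule{2.5mm}{2.5mm}\par\medskip}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Rank Bounds for the Length of Matrix Algebras\\
and Paz's Conjecture for Multiple Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebra generated by the coefficients of a matrix polynomial of rank $r$
is shown to be spanned by products of at most $3r/\sqrt2$ coefficients,
whatever the order of the matrices. For $r\le 8$ the optimal bound is found
to be $2r$. Paz's conjecture is deduced for a class of matrices of unbounded
order whose eigenvalues are all multiple. The general conjecture, which is
equivalent to the bound $2r$ for all $r$, is not settled here.
\end{abstract}

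\section{Introduction}

Two numbers measure the size of a family of matrices: their order $n$ and
their rank $r$. The {\em length} of the family is the least $k$ such that the
products of at most $k$ of its members span the algebra it generates. It is
usually estimated through the first number. Paz \cite{Paz} derived a quadratic
estimate from the Cayley-Hamilton theorem and conjectured that the length never
exceeds $2n-2$. His estimate was lowered to $O(n^{3/2})$ in \cite{Pap} and to
$O(n\log n)$ in \cite{Sh} (see also \cite{Sp}). Recently Vorotnikov, Glebskii,
Shipova and Afanasev \cite{VGSA} obtained the linear bound $3n/\sqrt2-2$, and
proved the conjecture for $n\le33$ and for odd $n\le43$.

In arbitrary order the conjecture is known when the eigenvalues do not repeat
too much. It suffices to have a generator with simple spectrum \cite{FGG}, a
nonderogatory generator \cite{GLMS}, or a linear combination of generators whose
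minimal polynomial has degree greater than $n/2$ \cite[Section 7]{VGSA}. None of
these criteria applies if a general linear combination is diagonalizable and
each of its eigenvalues is multiple.

The aim of this paper is to estimate the length through the second number, the
rank, and to apply the estimate in this situation. Some hypothesis is needed,
because the matrix units $E_{i,i\pm1}$ have rank one and length at least $n-1$.
We assume that the generators are the values of one matrix polynomial. We show
that the length is then at most $3r/\sqrt2$ for every $n$, and that its greatest
possible value is exactly $2r$ when $r\le8$.

We apply this to spectral projectors. Suppose that a general linear combination
of the generators is diagonalizable with all multiplicities equal to $m$, and
that the singular combinations of the generators and the identity form an
irreducible unirational variety. Then for $m\le 8$ the length is at most
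$2n-2m$. So the conjecture holds for these families in every order. We do not
prove it for arbitrary families.

The one deep result we use is the linear bound of \cite{VGSA}. The idea of
sharpening that bound by applying it to auxiliary pairs of matrices of
arbitrarily large order also belongs to \cite[Section 8]{VGSA}. Our pairs come
from the shift realization of linear system theory \cite{KFA,Fu}. Spectral
projectors were used for simple spectrum in \cite{FGG,Pap}.

Section 2 fixes the notation and collects known facts about lengths. Section 3
contains the rank estimate, its application to Paz's conjecture, and a
reformulation of the conjecture in which the order does not appear.

\section{Preliminaries}

\noindent
{\bf Two lengths.}

Lengths and ranks do not change under field extension, so we work over an
algebraically closed field $K$ of any characteristic. We write $M_n=M_n(K)$. A
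product of subspaces means the span of the products of their elements.

Let $V\subseteq M_n$ be a subspace containing the identity $I$. Its powers
$KI=V^0\subseteq V\subseteq V^2\subseteq\dots$ exhaust the algebra ${\cal A}$
generated by $V$, and we put
$$
\ell(V)=\min\{k\ge0:\ V^k={\cal A}\}\; .
$$
The length of a set of matrices is $\ell(V)$, where $V$ is spanned by the set and
$I$. Denote by $L(n)$ the maximum of $\ell(V)$ over all such $V\subseteq M_n$.
Paz's conjecture reads $L(n)\le 2n-2$.

For a subspace $S\subseteq M_n$ which need not contain $I$, set $S^{[0]}=0$ and
$$
S^{[k]}=S+S^2+\dots+S^k\; ,\qquad
\lambda(S)=\min\{k\ge0:\ S^{[k]}=S^{[k+1]}\}\; .
$$
Then $S^{[\lambda(S)]}$ contains all nonempty products of elements of $S$. Clearly
$\ell(S+KI)\le\lambda(S)$, with equality if $I\in S\ne KI$.

\medskip\noindent
{\bf The bound in terms of the order.}

Theorem 1.1 of \cite{VGSA} states that a set which generates the full matrix
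algebra of order $n$ over a field has length at most $3n/\sqrt2-2$. We need its
consequence for sets which may generate a proper subalgebra:
\begin{equation}\label{order}
L(n)\le \frac{3}{\sqrt2}\,n\; .
\end{equation}

This follows by the block reduction of \cite{Mar}, which we recall. Let $V$ be
block upper triangular, and let its two diagonal parts have lengths $\ell_1$ and
$\ell_2$. Given $a\in V^{\ell_1+1}$ and $b\in V^{\ell_2+1}$, choose
$a'\in V^{\ell_1}$ with the same upper diagonal block as $a$, and
$b'\in V^{\ell_2}$ with the same lower diagonal block as $b$. Then
$(a-a')(b-b')=0$, so $ab\in V^{\ell_1+\ell_2+1}$. Hence
$\ell(V)+1\le(\ell_1+1)+(\ell_2+1)$. By Burnside's theorem an irreducible block
generates a full matrix algebra. Induction on $n$ now gives
$\ell(V)+1\le 3n/\sqrt2$.

\medskip\noindent
{\bf Polynomial families.}

A {\em polynomial family} is a matrix $P(t)=\sum_{j=0}^dP_jt^j$ with $P_j\in M_n$.
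Its {\em rank} is its rank over $K(t)$, which is also the greatest rank of its
values. Put
$$
S(P)=\Span\{P_0,\dots,P_d\}\; ,\qquad \lambda(P)=\lambda(S(P))\; .
$$
The space $S(P)$ is also spanned by the values of $P$ on any Zariski dense set.

Several parameters give nothing new. If $P(t_1,\dots,t_k)$ has degree less than
$h$ in each variable, the substitution $t_i=t^{h^{i-1}}$ keeps distinct monomials
distinct. It therefore preserves the span of the coefficients, and it cannot
raise the rank. Nor is the span of the values changed by clearing denominators.

Recall that an irreducible variety $Z$ is {\em unirational} if there is a dominant
rational map from an affine space to $Z$. Composing with such a map, we obtain
the following.

\begin{itemize}
\item[(U)] If $Z$ is unirational and $Q:Z\to M_n$ is a morphism whose values have
rank at most $r$, then $\Span Q(Z)=S(P)$ for some polynomial family $P$ of rank at
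most $r$.
\end{itemize}

\noindent
{\bf The extremal pair.}

For $n\ge2$ put $J=\sum_{i<n}E_{i,i+1}$ and $R=E_{n,1}$. It is known \cite{Laf} that
\begin{equation}\label{pair}
\ell(\Span\{I,J,R\})\ge 2n-2\; .
\end{equation}
Here is the verification, as given in \cite{VGSA}. The product $RJ^aR$ is $R$ for
$a=n-1$ and zero otherwise. So a nonzero word containing $R$ equals
$J^aRJ^b=E_{n-a,1+b}$, where $a+b+1$ does not exceed the length of the word. It
follows that all words of length at most $2n-3$, the powers of $J$ included, have
equal entries in the positions $(1,n-1)$ and $(2,n)$. This fails for
$J^{n-1}RJ^{n-2}=E_{1,n-1}$.

\section{Rank bound and Paz's conjecture}

We first replace a polynomial family by two operators, in such a way that each
coefficient of the family costs at least $M$ letters. The point is that the order
of these operators grows like $rM$, and not like $nM$.

\begin{prop}\label{real}
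Let $P(t)\in M_n[t]$ be a nonzero polynomial family of rank $r$ and degree $d$.
For every $M\ge1$ there are operators $X,Y$ on a space $W$ such that
\begin{equation}\label{delay}
\dim W\le r(M+d+1)+nd\; ,\qquad
\ell(\Span\{I,X,Y\})\ge \lambda(P)\,M\; .
\end{equation}
\end{prop}

\pf
Let $K[t]^n$ be the space of polynomial columns. Define linear maps
$X:K[t]^n\to K[t]^n$, $C:K[t]^n\to K^n$ and $B:K^n\to K[t]^n$ by
$$
Xf=\frac{f(t)-f(0)}{t}\; ,\qquad Cf=f(0)\; ,\qquad Be=t^MP(t)e\; .
$$
Put $Y=BC$ and $W=\sum_{k\ge0}X^kBK^n$. The space $W$ is stable under $X$ and $Y$,
and we restrict both operators to it.

For $k\le M$ the column $X^kBe=t^{M-k}P(t)e$ has degree at most $M+d$ and lies in
the column space of $P$ over $K(t)$. This column space has dimension $r$, so its
projection onto some $r$ of the $n$ coordinates is injective. Hence these columns
span a $K$-space of dimension at most $r(M+d+1)$. For $k>M$ the column $X^kBe$ has
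degree less than $d$, and such columns span at most $nd$ dimensions. This proves
the first inequality.

Set $P_j=0$ for $j<0$ and for $j>d$. Then $CX^kB=P_{k-M}$. Every word in $X,Y$,
including the empty one, has the form $w=X^{k_1}YX^{k_2}\cdots YX^{k_s}$ with
$s\ge1$ and $k_i\ge0$, and
\begin{equation}\label{moments}
C\,w\,B=P_{k_1-M}\,P_{k_2-M}\cdots P_{k_s-M}\; .
\end{equation}
The right-hand side vanishes unless all $k_i\ge M$, in which case $w$ has length
at least $sM$.

Write $S=S(P)$ and $\lambda=\lambda(P)\ge1$. By (\ref{moments}), the linear map
$w\mapsto CwB$ sends every word of length less than $\lambda M$ into
$S^{[\lambda-1]}$. On the other hand, every nonempty product of coefficients of $P$
occurs in (\ref{moments}). So the images of all words span $S^{[\lambda]}$, which is
strictly larger than $S^{[\lambda-1]}$. Hence the words of length less than
$\lambda M$ do not span the algebra generated by $X$ and $Y$.
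\fin

Letting $M$ grow removes both $n$ and $d$ from the estimate.

\begin{prop}\label{rank}
Every polynomial family of rank $r$ satisfies
\begin{equation}\label{main}
\lambda(P)\le\Bigl\lfloor \frac{3r}{\sqrt2}\Bigr\rfloor\; .
\end{equation}
For every $r\ge1$ there is a family of rank $r$ with $\lambda(P)\ge2r$. For
$r\le8$ the maximum of $\lambda(P)$ over the families of rank $r$, of all orders
and degrees, is exactly $2r$.
\end{prop}

\pf
We may assume $P\ne0$. By (\ref{order}) and (\ref{delay}),
$$
\lambda(P)\,M\le\frac{3}{\sqrt2}\,\bigl(r(M+d+1)+nd\bigr)\; .
$$
Divide by $M$ and let $M\to\infty$. Since $\lambda(P)$ is an integer, (\ref{main})
follows.

For the lower bound take $n=r+1$ and $P(t)=J+t^nR-tI$. The matrix $J+t^nR$ has
characteristic polynomial $z^n-t^n$, so $\det P=0$. Deleting the last row and the
first column of $P$ leaves a unitriangular matrix. Thus $P$ has rank $r$. As
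$S(P)=\Span\{I,J,R\}$, the inequality (\ref{pair}) gives $\lambda(P)\ge2n-2=2r$.

Finally, $3r/\sqrt2<2r+1$ is equivalent to $r^2-8r-2<0$, which holds for $r\le8$.
\fin

By (U), the bound (\ref{main}) holds for the span of any unirational variety of
matrices of rank at most $r$. An example is the orbit of a matrix of rank $r$ under
conjugation by a connected linear algebraic group.

We now return to the length of a space $V$. When the spectral projectors of its
elements form a single unirational family, Proposition \ref{rank} applies with the
multiplicity of an eigenvalue in the role of the rank.

\begin{prop}\label{paz}
Let $n=mD$, and let $V\subseteq M_n$ be a subspace containing $I$. Assume that
\begin{itemize}
\item[\rm(i)] the restriction of the determinant to $V$ is $g^m$, where $g$ is an
irreducible polynomial;
\item[\rm(ii)] the elements of a dense open subset $V^\circ\subseteq V$ are
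diagonalizable and have $D$ distinct eigenvalues;
\item[\rm(iii)] the hypersurface $Z=\{b\in V:\ g(b)=0\}$ is unirational.
\end{itemize}
Then
\begin{equation}\label{mult}
\ell(V)\le (D-1)\Bigl\lfloor \frac{3m}{\sqrt2}\Bigr\rfloor\; .
\end{equation}
In particular, if $m\le8$, then $\ell(V)\le 2n-2m$, and $V$ satisfies Paz's
conjecture.
\end{prop}

\pf
The polynomial $g$ is homogeneous of degree $D$, and we normalize it by $g(I)=1$.
For $a\in V$ put $\chi_a(z)=g(zI-a)$. This is a monic polynomial of degree $D$, and
$\chi_a^m$ is the characteristic polynomial of $a$. If $b\in Z$, then $\chi_b(0)=0$.
So $q_b(z)=\chi_b(z)/z$ is a polynomial of degree $D-1$ whose coefficients are
regular functions of $b$. We obtain a morphism
$$
Q:Z\to V^{D-1}\; ,\qquad Q(b)=q_b(b)\; .
$$

Let $a\in V^\circ$, and let $z_1,\dots,z_D$ be its eigenvalues. They are the roots of
$\chi_a$, and each has multiplicity $m$ as an eigenvalue. The matrix $b=a-z_iI$ lies
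in $Z$, and $\chi_b(z)=\chi_a(z+z_i)$. Therefore
\begin{equation}\label{proj}
Q(a-z_iI)=\prod_{j\ne i}(a-z_jI)\; .
\end{equation}
Since $a$ is diagonalizable, this is a nonzero multiple of its $i$-th spectral
projector, and it has rank $m$.

The pairs $(b,z)$ with $b+zI\in V^\circ$ form a nonempty open subset of the
irreducible variety $Z\times K$. So the points $a-z_iI$ in (\ref{proj}) are dense in
$Z$, and all values of $Q$ have rank at most $m$. By (iii), (U) and Proposition
\ref{rank}, the space $S=\Span Q(Z)$ satisfies
$\lambda(S)\le\lfloor3m/\sqrt2\rfloor$.

Each $a\in V^\circ$ is a linear combination of its spectral projectors, and
$V^\circ$ spans $V$. Hence $V\subseteq S\subseteq V^{D-1}$. The algebra generated by
$V$ is thus $S^{[\lambda(S)]}$, and it is contained in $V^{(D-1)\lambda(S)}$. This
proves (\ref{mult}). For $m\le8$ the right-hand side is $2m(D-1)=2n-2m$.
\fin

Condition (iii) holds, for instance, when $g$ has degree one in one of the
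coordinates on $V$, since the equation $g=0$ can then be solved for that coordinate.
The next example shows that the hypotheses are met by generators of $M_n$ for every
$m$ and arbitrarily large $n$.

\medskip\noindent
{\bf Example.}
Let $K=\mathbb C$ and $D\ge5$. Choose $F,G\in M_m$ such that $F^2$ and $G^2$ generate
$M_m$. Square roots of two invertible generators will do. With $J$ now of order $D$,
put
$$
x=J\otimes I_m\; ,\qquad
y=\sum_{i,j=0}^{2}E_{D-i,\,1+j}\otimes A_{ij}\; ,\qquad
V=\Span\{I,x,y\}\; ,
$$
where $A_{00}=I_m$, $A_{01}=-A_{10}=F$, $A_{02}=-A_{20}=G$, and the other $A_{ij}$
are zero.

For $z\ne0$ and $i,j\le2$, the entry of $(zI-J)^{-1}$ in position $(1+j,D-i)$ is
$z^{-D}z^jz^i$. Recall that $I-\alpha\beta$ and $I-\beta\alpha$ have the same
determinant and the same nullity, for rectangular matrices $\alpha,\beta$. Using this
twice, we find that $I-\varepsilon(zI-x)^{-1}y$ has the determinant and the nullity of
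$$
I_m-\varepsilon z^{-D}\sum_{i,j}z^{i+j}A_{ij}=(1-\varepsilon z^{-D})\,I_m\; .
$$
So for $\varepsilon\ne0$ the matrix $x+\varepsilon y$ has $D$ eigenspaces of
dimension $m$, and
$$
\det(zI-bx-cy)=(z^D-b^{D-1}c)^m\; .
$$
Conditions (i)--(iii) follow.

To see that $V$ generates $M_n$, write $yx^{D-1}y=NU$, where
$N=\sum_i e_{D-i}\otimes A_{i0}$ and $U=\sum_j e_{1+j}^{\,t}\otimes A_{0j}$. We have
$$
Ux^{D-3}N=-F^2\; ,\qquad Ux^{D-5}N=-G^2\; .
$$
Hence the algebra contains $N\,M_m\,U$. The last block of $N$ and the first block of
$U$ equal $I_m$. So the columns of the matrices $x^kN$, and likewise the rows of the
matrices $Ux^k$, span the whole space. The spaces $x^kN\,M_m\,Ux^l$ therefore span
$M_n$.

The identity $\chi_a(a)=0$ holds on $V^\circ$, and so on all of $V$. For $m\ge2$ every
element of $V$ thus has a minimal polynomial of degree at most $n/2$, and the criteria
quoted in the Introduction do not apply.

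\medskip
Our last statement shows that the restriction $r\le8$ in Proposition \ref{rank} cannot
be dropped without proving the whole conjecture. The passage in it from an asymptotic
bound to an exact one should be credited in substance to \cite{VGSA}. What we add is
condition (c).

\begin{prop}\label{equiv}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $L(n)\le2n-2$ for all $n$;
\item[\rm(b)] $\limsup_{n\to\infty}L(n)/n\le2$;
\item[\rm(c)] $\lambda(P)\le2r$ for every $r$ and every polynomial family of rank $r$.
\end{itemize}
\end{prop}

\pf
Clearly (a) implies (b). Assume (b). For each $\delta>0$ there is a constant
$c_\delta$ with $L(n)\le(2+\delta)n+c_\delta$ for all $n$. Using this in place of
(\ref{order}) in the proof of Proposition \ref{rank} gives
$\lambda(P)\le(2+\delta)r$, whence (c).

Assume (c). Let $I\in V\subseteq M_n$ and $\ell=\ell(V)\ge1$, and let ${\cal A}$ be the
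algebra generated by $V$. Choose a basis $v_0=I,v_1,\dots,v_d$ of $V$ and an integer
$e\ge1$, and put
$$
v(t)=\sum_{j=0}^d t^jv_j\; ,\qquad u(t)=(1,t,\dots,t^e)^{\top}\; ,\qquad
P(t)=u(t)u(t)^{\top}\otimes v(t)\; .
$$
The family $P$ has rank $n$. For $k\ge2$,
$$
P(t_1)\cdots P(t_k)=\Bigl(\,\prod_{i<k}u(t_i)^{\top}u(t_{i+1})\Bigr)\;
u(t_1)u(t_k)^{\top}\otimes v(t_1)\cdots v(t_k)\; .
$$
The scalar factor is a nonzero polynomial, so it does not affect the span of the
values. Thus, with $S=S(P)$,
$$
S^k=\Span\{u(t)u(s)^{\top}\otimes v(t)\,a\,v(s):\ t,s\in K,\ a\in V^{k-2}\}\; ,
\qquad k\ge2\; .
$$
These spaces increase with $k$. Counting the monomials in $t,s$ gives
$\dim S^k\le(e+d+1)^2\dim V^{k-2}$. Since $V^{\ell-1}\ne{\cal A}$, we get
$$
\dim S^{[\ell+1]}\le(2e+d+1)+(e+d+1)^2(\dim{\cal A}-1)\; .
$$
On the other hand, $v(t)$ is invertible in ${\cal A}$ for all but finitely many $t$.
Hence $S^{\ell+2}=M_{e+1}\otimes{\cal A}$, which has dimension $(e+1)^2\dim{\cal A}$.
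For large $e$ this exceeds the previous bound, so $\lambda(P)\ge\ell+2$. Now (c) gives
$\ell+2\le2n$.
\fin

We close with what remains open. For $r\ge9$ the greatest value of $\lambda(P)$ is
only located between $2r$ and $\lfloor3r/\sqrt2\rfloor$. Any bound
$L(n)\le\kappa n+o(n)$ with $\kappa>2$ would make Propositions \ref{rank} and \ref{paz}
give $2r$ and $2n-2m$ for all $r,m<1/(\kappa-2)$, with no change in the proofs.
Condition (iii) is used only to parametrize the projectors by polynomials, and we do
not know whether (\ref{main}) holds for every irreducible variety of matrices of rank
at most $r$.

\end{document}
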